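# Integrable reduced twistor spaces in every dimension and signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butruille proved that the reduced twistor space of an almost Hermitian 6-manifold is integrable exactly when the manifold is locally conformal to a Bochner-flat Kähler manifold or to $S^6$. We give the complete classification in every dimension $2n\ge6$ and every signature, for each component of the twistor space, without assuming that its complex structure comes from a connection. Besides the Bochner-flat Kähler geometries there are exactly eight local models. In the remaining Riemannian case, dimension eight, the only exception is $S^6\times H^2$, and we determine all its compact forms. We also complete the answer to Butruille's question on conformally invariant Gray–Hervella classes.

## 1. Introduction

Throughout, $M$ is connected of dimension $2n\ge6$, $g$ is a metric of arbitrary signature unless stated otherwise, $J$ is an orthogonal almost complex structure, and $\omega=g(J\cdot,\cdot)$. Conformal equivalences must preserve $J$. The conformal factor may be negative.

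For $1\le k\le n-1$, let $\pi:Z_k\to M$ be the bundle of orthogonal complex structures $j$ on the tangent spaces that commute with $J$ and satisfy $\dim_{\mathbb R}\ker(j+J)=2k$. The union of the $Z_k$ is the *reduced twistor space*. The fibre of $Z_k$ is an open subset of $\mathrm{Gr}_k(\mathbb C^n)$, and is the whole Grassmannian if $g$ is definite.

Call an almost complex structure on an open subset of $Z_k$ *twistorial* if it restricts to the standard structure on the fibres and makes each map $\pi_*:T_jZ_k\to(T_{\pi(j)}M,j)$ complex linear. Every Hermitian connection defines such a structure. Let $\mathcal J$ be the one defined by the canonical connection $\nabla^g-\frac12J\nabla^gJ$.

### Previous results

For positive definite $g$ the following is known.

* Call the pairs $(n,k)=(3,1),(3,2),(4,2)$ *exceptional*. If $(n,k)$ is not exceptional, or if $J$ is integrable, then $\mathcal J$ is integrable exactly when $M$ is locally conformal to a Bochner-flat Kähler manifold. This is due to O'Brian and Rawnsley [OR]; see Inoue [In, §1] for this formulation.
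* Butruille [B, Théorème 2] settled $n=3$: the only further solution is $S^6$.
* For $(n,k)=(4,2)$, Inoue [In, §1] raised the question whether a solution with non-integrable $J$ exists. Butruille [B, §3] showed that it must belong to the Gray–Hervella class $W_1\oplus W_4$ of [GH].
* Six-manifolds of class $W_1\oplus W_4$ are locally conformally nearly Kähler [B, Théorème 1]; see [CI] for the global version. Ignatochkina [Ig] extended the local statement to all dimensions $2n\ge 6$.

### New results

Write $S^{2,4}$ for the unit pseudosphere in the imaginary split octonions, $H^2$ for the hyperbolic plane of curvature $-1$, and $\bar S^2$ for the unit sphere with its metric multiplied by $-1$. The two 8-manifolds $N(\mathbb O)$ and $N(\mathbb O')$ are constructed explicitly in Section 5.

**Theorem A.** *Fix $1\le k\le n-1$. The following are equivalent.*

*(a) Some open set $\mathcal U\subset Z_k$ with $\pi(\mathcal U)=M$ carries an integrable twistorial structure.*

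*(b) $\mathcal J$ is integrable on $Z_k$.*

*(c) Either $M$ is locally conformal to a Bochner-flat (pseudo-)Kähler manifold, or $(n,k)$ is exceptional and $M$ is locally conformal to one of the following nearly Kähler manifolds.*

| $(n,k)$ | signature, up to sign | models |
|---|---|---|
| $(3,1),(3,2)$ | $(6,0)$ | $S^6$ |
| $(3,1),(3,2)$ | $(2,4)$ | $S^{2,4}$ |
| $(4,2)$ | $(8,0)$ | $S^6\times H^2$ |
| $(4,2)$ | $(6,2)$ | $S^6\times\bar S^2$, $\ S^{2,4}\times\bar S^2$, $\ N(\mathbb O)$ |
| $(4,2)$ | $(4,4)$ | $S^{2,4}\times H^2$, $\ N(\mathbb O')$ |

*The structure in (a) is necessarily $\mathcal J$. The eight models have non-integrable $J$, and no two of them are locally conformally equivalent.*

**Corollary B.** *Let $M$ be compact, $g$ positive definite and $J$ non-integrable. Then $Z_k$ carries an integrable twistorial structure if and only if one of the following holds.*

1. *$n=3$ and $M$ is globally conformal to $S^6$.*
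2. *$(n,k)=(4,2)$ and $M$ is globally conformal to $(S^6\times H^2)/\pi_1(\Sigma)$. Here $\Sigma$ is a closed oriented hyperbolic surface, and $\pi_1(\Sigma)$ acts on $S^6$ through an arbitrary homomorphism to $G_2$.*

Butruille also asked whether his Théorème 1 holds for other conformally invariant classes. For $W_1\oplus W_2\oplus W_4$ he gave local counterexamples in dimension six [B, §7]. We give compact ones in every dimension. For $I\subset\{1,2,3\}$ put $W_I=\bigoplus_{i\in I}W_i$.

**Theorem C.** *For every $n\ge3$ there is a compact, simply connected, homogeneous Riemannian almost Hermitian $2n$-manifold of class $W_1\oplus W_2\oplus W_4$ whose Lee form is not closed. Consequently, in each dimension $2n\ge6$, all Riemannian structures of class $W_I\oplus W_4$ are locally conformal to structures of class $W_I$ if and only if $I=\emptyset$, $\{1\}$ or $\{2\}$.*

To my knowledge, the following are new:

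* the solution of the case $(4,2)$, with its compact classification;
* the exceptional cases in indefinite signature;
* the weakening of the hypothesis to (a);
* the examples in Theorem C.

The manifold $S^6\times H^2$ itself is known, and occurs in Kassabov's classification of Bochner-flat nearly Kähler manifolds [Ka]. Proposition 3 below is Ignatochkina's theorem combined with Kirichenko's theorem on parallel torsion [Ki]. It is not claimed as new, but we include a short proof because we need it in all signatures.

**Notation.** Tensors are extended complex linearly, $V=T^{1,0}M$, and $X^\flat=g(X,\cdot)$. For a connection $\nabla$, we write $T$ for the torsion and
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).$$

## 2. The integrability conditions

For a $k$-plane $P\subset V_x$ put
$$P^0=\{\bar U\in\bar V_x: g(P,\bar U)=0\},\qquad L_P=P\oplus P^0 .$$
The space $L_P$ is maximal isotropic and depends holomorphically on $P$. The points $j\in Z_k$ correspond to the planes $P$ that are nondegenerate for $g(X,\bar Y)$, with $L_P$ the $(-i)$-eigenspace of $j$. The standard complex structure on the fibre is the one induced from $\mathrm{Gr}_k(V_x)$.

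In this section $\nabla=\nabla^g+\xi$ is the canonical connection, so $\xi_X=-\frac12J\nabla^g_XJ$. The endomorphism $\xi_X$ is skew and exchanges $V$ and $\bar V$. For structures defined by a connection, the next lemma is the criterion of [BO, OR].

**Lemma 1.** *An integrable twistorial structure on an open subset of $Z_k$ equals $\mathcal J$. Each of (a) and (b) is equivalent to the conditions*
$$g(\xi_XY,Z)=0, \tag{I}$$
$$R(X,Y,Z,W)=0, \tag{II}$$
*for all $k$-planes $P\subset V$ and all $X,Y,Z,W\in L_P$.*

*Proof.* Fix $x\in M$ and a local unitary frame of $V$ whose connection form $\Gamma$ vanishes at $x$. The frame identifies $Z_k$ locally with an open subset of $M\times\mathrm{Gr}_k(\mathbb C^n)$. Let $\mathcal V$ be the vertical bundle and $w_a$ holomorphic fibre coordinates. For $A\in\mathfrak{gl}_n(\mathbb C)$, let $\rho(A)$ be the induced holomorphic $(1,0)$ vector field on the Grassmannian.

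We use sections $X,Y,Z$ of $L$ whose components in the frame and its conjugate are holomorphic functions of $P$ alone. The $(0,1)$-bundle of a twistorial structure is spanned by the $\partial/\partial\bar w_a$ and the fields
$$\hat X=X-\rho(\Gamma(X))+\phi(X),$$
for a unique smooth bundle map $\phi:L\to\mathcal V^{1,0}$. The structure $\mathcal J$ corresponds to $\phi=0$. Over $x$,
$$\pi_*[\hat X,\hat Y]=-\xi_XY+\xi_YX+\partial_{\phi(X)}Y-\partial_{\phi(Y)}X. \tag{1}$$

For $w\in\mathcal V^{1,0}$ put $\beta_w(Y,Z)=g(\partial_wY,Z)$. Since $L$ is isotropic, this is a skew bilinear form on $L_P$. It vanishes on $P\times P$ and on $P^0\times P^0$. On $P\times P^0$ it represents $w\in\mathrm{Hom}(P,V/P)$.

Suppose the structure is integrable. Then (1) lies in $L_P=L_P^\perp$. Hence
$$\beta_{\phi(X)}(Y,Z)-g(\xi_XY,Z)$$
is symmetric in $X,Y$. It is also skew in $Y,Z$, so it is zero. Its second term vanishes for $(Y,Z)\in P\times P^0$. Therefore $\phi=0$, and (I) holds at $P$.

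When $\phi=0$, the fields $\hat X$ commute with the $\partial/\partial\bar w_a$, and over $x$
$$[\hat X,\hat Y]=-T(X,Y)-\rho(R(X,Y)).$$
Under (I), the first term lies in $L_P$. The second vanishes at $P$ exactly when $R(X,Y)P\subset P$, which is (II). So integrability on an open set is equivalent to $\phi=0$ together with (I) and (II) on that set.

Finally, (I) and (II) are holomorphic conditions on $P$. If they hold on a nonempty open subset of $\mathrm{Gr}_k(V_x)$, they hold on all of it. ∎

Condition (a) is conformally invariant, so the pair (I), (II) is too. Complex conjugation exchanges the spaces $L_P$ for $k$ with those for $n-k$. **We therefore assume $k\ge n/2$ from now on.** Then $2\le k\le n-1$, and $k=2$ exactly in the exceptional cases.

## 3. Reduction to nearly Kähler metrics

The next lemma is essentially the torsion computation of [B, In], expressed through the Weyl connection of [B, §6].

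**Lemma 2.** *Assume (I). Then there are a real 1-form $\theta$ and a connection $\nabla$ such that*
$$\nabla J=0,\qquad \nabla g=\theta\otimes g,\qquad t:=g(T(\cdot,\cdot),\cdot)\in\Lambda^{3,0}\oplus\Lambda^{0,3}. \tag{2}$$
*If $k\ge3$, then $T=0$.*

*Proof.* Put $\alpha(X,Y,Z)=g(\xi_XY,Z)$. Any two vectors $X,Y\in V$ lie in some $P$, so $\alpha(X,X,Y)=0$. Thus $\alpha$ is alternating on $V$. If $k\ge3$, it is zero on $V$.

For $\nu=\bar U^\flat\in V^*$, put $B(\nu)=\alpha(\bar U,\cdot,\cdot)\in\Lambda^2V^*$. Any two vectors of $\ker\nu$ lie in a $k$-plane $P\subset\ker\nu$, and then $\bar U\in P^0$. So $B(\nu)$ vanishes on $\ker \nu$, that is, $\nu\wedge B(\nu)=0$. For dual bases $e_i,e^i$, polarization gives
$$e^i\wedge B(\nu)+B(e^i)\wedge\nu=0 .$$
Contracting with $e_i$ and summing, we get $B(\nu)=\nu\wedge\tau$, where $\tau=\frac1{n-1}\sum_i\iota_{e_i}B(e^i)$.

Set $\theta=2(\tau+\bar\tau)$ and
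$$D_XY=\nabla^g_XY-\tfrac12\big(\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp\big).$$
Then $D$ is torsion free and $Dg=\theta\otimes g$. Put $\xi^D_X=-\frac12JD_XJ$. For sections $Y,Z$ of $V$ and any $X$,
$$g(\xi^D_XY,Z)=-g(D_XY,Z)=\alpha(X,Y,Z)-\tfrac12(X^\flat\wedge\theta)(Y,Z).$$
This is zero for $X\in\bar V$ and equals $\alpha(X,Y,Z)$ for $X\in V$. So $g(\xi^D_\cdot\,\cdot,\cdot)$ is a 3-form of type $(3,0)+(0,3)$. The connection $\nabla=D+\xi^D$ has torsion $2\xi^D$ and satisfies (2). ∎

Under (2) we have $T(V,\bar V)=0$, and $T(X,Y)=-[X,Y]^{0,1}$ for sections $X,Y$ of $V$. So $T$ is a fixed multiple of the Nijenhuis tensor. Write
$$\Psi=t^{3,0},\qquad q(X,Y,Z,W)=g(T(X,Y),T(Z,W)).$$

**Proposition 3** (cf. [Ig, Ki]). *If (2) holds, then $d\theta=0$ and $\nabla T=0$.*

*Proof.* Put $f=-\frac13d\theta$ and
$$S_X=g((\nabla_XT)(\cdot,\cdot),\cdot)=\nabla_Xt-\theta(X)t.$$
Each $S_X$ is a 3-form of type $(3,0)+(0,3)$. The equation $\nabla g=\theta\otimes g$ and the first Bianchi identity give
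$$R(X,Y,Z,W)+R(X,Y,W,Z)=3f(X,Y)g(Z,W), \tag{3}$$
$$\mathfrak S\,R(X,Y,Z,W)=\mathfrak S\,\big(S_X(Y,Z,W)+q(X,Y,Z,W)\big), \tag{4}$$
where $\mathfrak S$ is the cyclic sum over $X,Y,Z$. Since $\nabla J=0$, we have $R(\cdot,\cdot,Z,W)=0$ when $Z$ and $W$ have the same type. In the rest of the proof, $X,Y,Z,U,W\in V$.

*Step 1: $f^{1,1}=0$.* Applying (4) to $(X,\bar U,Y,\bar W)$ gives
$$R(X,\bar U,Y,\bar W)-R(Y,\bar U,X,\bar W)=-q(X,Y,\bar U,\bar W). \tag{5}$$
The conjugate identity, rewritten using (3), is
$$\begin{aligned}R(X,\bar U,Y,\bar W)-R(X,\bar W,Y,\bar U)={}&-q(X,Y,\bar U,\bar W)\\&+3f(X,\bar U)g(Y,\bar W)-3f(X,\bar W)g(Y,\bar U).\end{aligned} \tag{6}$$
Skew-symmetrize (5) in $\bar U,\bar W$ and (6) in $X,Y$. The curvature terms and the $q$-terms agree, so
$$f(X,\bar U)g(Y,\bar W)-f(X,\bar W)g(Y,\bar U)-f(Y,\bar U)g(X,\bar W)+f(Y,\bar W)g(X,\bar U)=0.$$
Tracing over $Y,\bar W$ gives $(n-2)f(X,\bar U)+(\operatorname{tr}f)\,g(X,\bar U)=0$. A second trace gives $\operatorname{tr}f=0$. As $n\ge3$, we get $f^{1,1}=0$.

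*Step 2: $S$ in terms of $f$.* Applying (4) to $(X,Y,Z,W)$ gives $\mathfrak S\,S_X(Y,Z,W)=0$. Taking $W=X$ shows that $S_X(Y,Z,W)$ is alternating in all four arguments. The three terms of the cyclic sum are then equal, so
$$S_X(Y,Z,W)=0. \tag{7}$$
Applying (4) to $(X,Y,\bar U,Z)$ gives $R(X,Y,\bar U,Z)=S_{\bar U}(X,Y,Z)$. By (3),
$$R(X,Y,Z,\bar U)=3f(X,Y)g(Z,\bar U)-S_{\bar U}(X,Y,Z).$$
By (4) applied to $(X,Y,Z,\bar U)$, the cyclic sum of the left side is zero. Hence
$$S_{\bar U}(X,Y,Z)=\mathfrak S\,f(X,Y)g(Z,\bar U)=(f^{2,0}\wedge\bar U^\flat)(X,Y,Z), \tag{8}$$
$$R(X,Y)Z=2f(X,Y)Z-f(Y,Z)X-f(Z,X)Y. \tag{9}$$

*Step 3: $f^{2,0}=0$.* By (7) and (8),
$$\nabla_X\Psi=\theta(X)\Psi,\qquad \nabla_{\bar U}\Psi=\theta(\bar U)\Psi+f^{2,0}\wedge\bar U^\flat.$$
Using $[X,Y]^{0,1}=-T(X,Y)$, we obtain
$$R(X,Y)\cdot\Psi=-3f(X,Y)\Psi+f^{2,0}\wedge\Psi(X,Y,\cdot).$$
Evaluate this on $(X,Y,Z)$. The right side gives $-2f(X,Y)\Psi(X,Y,Z)$. By (9), $R(X,Y)$ multiplies $X$ and $Y$ by $3f(X,Y)$, and multiplies $Z$ by $2f(X,Y)$ modulo $X,Y$. So the left side gives $-8f(X,Y)\Psi(X,Y,Z)$.

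Thus the polynomial $f(X,Y)\Psi(X,Y,Z)$ vanishes identically, and $f^{2,0}=0$ wherever $\Psi\neq0$. On the interior of $\{\Psi=0\}$, equation (8) gives $f^{2,0}\wedge\nu=0$ for all $\nu\in V^*$, so again $f^{2,0}=0$. By continuity $f=0$ everywhere. Then $S=0$ by (7), (8) and conjugation. ∎

Locally, therefore, $\theta=du$, and $\nabla-\frac12T$ is the Levi-Civita connection of $e^{-u}g$. This metric is nearly Kähler, and $\nabla$ is its canonical connection. Since $T$ is parallel, it vanishes everywhere or nowhere.

## 4. The torsion determines the curvature

In this section $g$ is nearly Kähler, so its canonical connection $\nabla=\nabla^g+\frac12T$ satisfies (2) with $\theta=0$. We assume that $T=0$ or that $(n,k)$ is exceptional. Then (I) holds, because in the exceptional cases $P$ and $P^0$ have dimension at most two.

By (9) and (3), $R(V,V)=0$, so $R$ is determined by its components $R(X,\bar U,Y,\bar W)$ with $X,Y,U,W\in V$. By (5) and (6), the tensor
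$$K(X,\bar U,Y,\bar W)=R(X,\bar U,Y,\bar W)+\tfrac12q(X,Y,\bar U,\bar W)$$
is symmetric in $X,Y$ and in $\bar U,\bar W$.

**Lemma 4.** *Condition (II) holds if and only if there is a bilinear form $h$ on $V\times\bar V$ with*
$$\begin{aligned}K(X,\bar U,Y,\bar W)={}&g(X,\bar U)h(Y,\bar W)+h(X,\bar U)g(Y,\bar W)\\&+g(X,\bar W)h(Y,\bar U)+h(X,\bar W)g(Y,\bar U).\end{aligned} \tag{10}$$
*It holds whenever $g$ is conformally flat.*

*Proof.* Consider the condition
$$R(X,\bar U,X,\bar U)=0\quad\text{whenever } g(X,\bar U)=0. \tag{11}$$
Any such pair $X,\bar U$ lies in some $L_P$, so (II) implies (11).

If (11) holds, the irreducible polynomial $g(X,\bar U)$ on $V\times\bar V$ divides $K(X,\bar U,X,\bar U)=R(X,\bar U,X,\bar U)$. Call the quotient $4h(X,\bar U)$. Polarization gives (10).

If (10) holds, then $K$ vanishes for $X,Y\in P$ and $\bar U,\bar W\in P^0$. So does $q$, since $T(L_P,L_P)\subset L_P$ by (I). This gives (II).

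Since $\nabla T=0$, the Riemannian curvature is
$$R^g(A,B)=R(A,B)-\tfrac12T_{T(A,B)}+\tfrac14[T_A,T_B],\qquad T_A=T(A,\cdot).$$
Hence $R^g(X,\bar U)X=R(X,\bar U)X$. If $g$ is conformally flat, $R^g$ is the Kulkarni–Nomizu product of $g$ with a symmetric form, so it vanishes on totally isotropic planes. This gives (11). ∎

When $T=0$, equation (10) says precisely that the Bochner tensor vanishes.

**Lemma 5.** *Let $M_1,M_2$ be nearly Kähler with $T\ne0$, and suppose both satisfy (II) for an exceptional pair $(n,k)$. Then every linear isomorphism $T_{x_1}M_1\to T_{x_2}M_2$ preserving $g$, $J$ and $T$ is the differential of a local isometry preserving $J$.*

*Proof.* We first show that the isomorphism preserves $R$. Identify the two tangent spaces. The difference of the curvatures has the form (10), with $h(X,\bar U)=g(HX,\bar U)$ for some $H\in\operatorname{End}V$. Its value on $(X,\bar U)$, as an endomorphism of $V$, is
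$$K_H(A)=(\operatorname{tr}A)H+\operatorname{tr}(HA)\,\mathrm{Id}+AH+HA,\qquad A=X\otimes\bar U^\flat .$$
Both curvatures annihilate the parallel form $\Psi$. By linearity, $K_H(A)\cdot\Psi=0$ for all $A\in\operatorname{End}V$. Note that
$$\operatorname{tr}K_H(A)=\operatorname{tr}A\operatorname{tr}H+(n+2)\operatorname{tr}(HA).$$

If $n=3$, then $\Psi$ is a volume form on $V$, so this trace vanishes for all $A$. Thus $5H+(\operatorname{tr}H)\mathrm{Id}=0$, and $H=0$.

If $n=4$, write $\Psi=\iota_v\Omega$, with $\Omega$ a volume form on $V$ and $v\neq0$. The condition becomes
$$K_H(A)v=(\operatorname{tr}K_H(A))\,v. \tag{12}$$
Taking $A=\mathrm{Id}$ gives $Hv=\mu v$ with $\mu=\frac32\operatorname{tr}H$. Reducing (12) modulo $v$ gives $(H+\mu)Av\in\mathbb Cv$ for all $A$. So $H$ acts as $-\mu$ on $V/\mathbb Cv$, and $\operatorname{tr}H=-2\mu$. Hence $\mu=0$, and $H=v\otimes\gamma$ for some $\gamma\in V^*$ with $\gamma(v)=0$. Now (12) reads $2\gamma(Av)=6\gamma(Av)$ for all $A$, so $H=0$.

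Thus every linear isomorphism preserving $g,J,T$ preserves $R$. Applying this to parallel transport gives $\nabla R=0$ on both manifolds.

For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces preserving $T$ and $R$ is the differential of a local affine isomorphism [KN, Ch. VI, Theorem 7.4]. That map preserves the parallel tensors $g$ and $J$. ∎

## 5. The models

Let $\mathbb A$ be the octonions $\mathbb O$ or the split octonions $\mathbb O'$. The space $\operatorname{Im}\mathbb A$ has a scalar product of signature $(7,0)$ or $(3,4)$, and a cross product. The form $\varphi(x,y,z)=\langle x\times y,z\rangle$ is alternating, and
$$x\times(x\times y)=-\langle x,x\rangle y+\langle x,y\rangle x.$$
The quadric $\langle x,x\rangle=1$, with $J_xy=x\times y$, has constant curvature $1$ and satisfies $g((\nabla^g_XJ)Y,Z)=\varphi(X,Y,Z)$. It is therefore nearly Kähler and not Kähler. This defines $S^6$ and $S^{2,4}$.

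### Products

The surfaces $H^2$ and $\bar S^2$ are Kähler of curvature $-1$, so the four products in the table are nearly Kähler. For a product metric $g_1+g_2$ with factors of curvature $1$ and $-1$, the curvature tensor is a multiple of the Kulkarni–Nomizu product of $g_1+g_2$ and $g_1-g_2$. So these products are conformally flat.

### Two models with null torsion

The remaining models are degenerations of products, in the spirit of Penrose's plane-wave limit.

Let $\mathbb B\subset\mathbb A$ be the quaternions if $\mathbb A=\mathbb O$, and the split quaternions if $\mathbb A=\mathbb O'$. Put $E=\operatorname{Im}\mathbb B$ and $F=\mathbb B^\perp$. Then $F$ has signature $(4,0)$ or $(2,2)$ respectively, and the cross product satisfies
$$E\times E\subset E,\qquad E\times F\subset F,\qquad F\times F\subset E.$$
For $s\ge0$ define
$$N_s=\{(x,y,p)\in E\oplus F\oplus E:\ \langle x,x\rangle=1,\ \ 2\langle x,p\rangle+\langle y,y\rangle+s\langle p,p\rangle=0\},$$
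$$g_s=2\langle dx,dp\rangle+\langle dy,dy\rangle+s\langle dp,dp\rangle,$$
$$J_s\begin{pmatrix}\dot x\\ \dot y\\ \dot p\end{pmatrix}=\begin{pmatrix}x\times\dot x\\ x\times\dot y+y\times\dot x+s(y\times\dot p+p\times\dot y)\\ x\times\dot p+y\times\dot y+p\times\dot x+s\,p\times\dot p\end{pmatrix}.$$
Let $N(\mathbb A)$ be the component of $(N_0,g_0,J_0)$ through a point $(x,0,0)$.

**Lemma 6.** *$N(\mathbb O)$ and $N(\mathbb O')$ are conformally flat nearly Kähler 8-manifolds, of signatures $(6,2)$ and $(4,4)$. Their torsion is nonzero and has square norm $|T|^2=0$.*

*Proof.* For $s>0$ put $z=x+\sqrt s\,y+sp\in\operatorname{Im}\mathbb A$. In the linear coordinates $(z,x)$, the manifold $N_s$ is given by $\langle z,z\rangle=\langle x,x\rangle=1$, and
$$g_s=\tfrac1s\big(\langle dz,dz\rangle-\langle dx,dx\rangle\big),\qquad J_s(\dot z,\dot x)=(z\times\dot z,\ x\times\dot x).$$
So each component of $N_s$ is $S^6\times\bar S^2$ or $S^{2,4}\times H^2$, with the metric divided by $s$. It is nearly Kähler and conformally flat, and $|T|^2$ is a constant times $s$.

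At $s=0$, the $g_0$-gradients of the two defining functions are $2(0,0,x)$ and $2(x,y,p)$. Along $N_0$ these are null vectors with scalar product $4$, so they span a plane of signature $(1,1)$. Hence $N_0$ is smooth and nondegenerate, of the stated signature.

By the implicit function theorem, $(N_s,g_s,J_s)$ depends smoothly on $s\geq 0$ near each point of $N_0$. Letting $s\to0$ shows that $N_0$ is almost Hermitian, nearly Kähler and conformally flat, with $|T|^2=0$.

The point $(x,0,0)$ lies on every $N_s$. For $a\in E\cap x^\perp$ and $b,c\in F$, the vectors $X=(a,0,0)$, $Y=(0,b,0)$ and $Z=(0,c,0)$ are tangent there. For $s>0$ the product description gives
$$g_s((\nabla^{g_s}_XJ_s)Y,Z)=\varphi(a,b,c).$$
By continuity this also holds for $s=0$. It is nonzero for $a$ non-null, $b\ne0$ and a suitable $c$. So $T\neq0$. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Lemma 1 gives the equivalence of (a) and (b), and the uniqueness statement. Conditions (I) and (II) hold for Bochner-flat Kähler manifolds and for the eight models, by Sections 4 and 5. The pair of conditions is local and conformally invariant, so (c) implies (b).

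Assume (b). By Lemma 2 and Proposition 3, $M$ is locally conformally nearly Kähler. If $T=0$, the local metrics are Kähler, and they are Bochner-flat by Lemma 4.

Otherwise $T$ vanishes nowhere and $(n,k)$ is exceptional. By Lemma 5, the local conformal geometry is determined by the algebraic data $(T_xM,g,J,T)$, up to isomorphism and rescaling $g\mapsto cg$ with $c\in\mathbb R^*$. This class is independent of $x$, by parallel transport for the connection (2). Conversely, it is a local conformal invariant, because $T$ is a fixed multiple of the Nijenhuis tensor. It remains to list the classes. Rescaling sends $\Psi$ to $c\Psi$.

Suppose $n=3$. A positive rescaling and a unitary change of basis turn $\Psi$ into the standard unit volume form. So there is one class for each signature up to sign. The two classes are realized by $S^6$ and $S^{2,4}$.

Suppose $n=4$. Write $\Psi=\iota_v\Omega$, with $\Omega$ a unit volume form. By Witt's theorem the unitary group is transitive on each level set $\{v\ne0:g(v,\bar v)=r\}$. So is the special unitary group, since the determinant can be corrected on a non-null line orthogonal to $v$. Rescaling sends $\Omega$ to $c^2\Omega$, $v$ to $v/c$, and $r$ to $r/c$. Hence the class is determined by the signature and the sign of $r$, up to reversing both.

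The number $|T|^2$ is a nonzero multiple of $r$, and in a product model $v$ is tangent to the surface. There are thus six classes, each realized by exactly one model:

| signature | $r$ | model |
|---|---|---|
| $(8,0)$ | $r>0$ | $S^6\times H^2$ |
| $(6,2)$ | $r<0$ | $S^6\times\bar S^2$ |
| $(6,2)$ | $r>0$ | $S^{2,4}\times\bar S^2$, with the metric negated |
| $(6,2)$ | $r=0$ | $N(\mathbb O)$ |
| $(4,4)$ | $r\neq0$ | $S^{2,4}\times H^2$ |
| $(4,4)$ | $r=0$ | $N(\mathbb O')$ |

This proves the theorem. ∎

**Proof of Corollary B.** The listed manifolds have integrable $Z_k$ by Theorem A.

Conversely, suppose $Z_k$ carries an integrable twistorial structure. Then $T$ vanishes nowhere, and the metric $|T|_g^2\,g$ depends only on $J$ and the conformal class. For each local nearly Kähler representative, $|T|^2$ is constant. So a constant multiple $\hat g$ of $|T|^2_g\,g$ is a global metric for which $M$ is locally isomorphic to $S^6$ or $S^6\times H^2$.

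The canonical connection of $\hat g$ has the same geodesics as $\hat g$, so it is complete. For complete, simply connected manifolds, the local affine isomorphism of Lemma 5 extends to a global one [KN, Ch. VI, Theorem 7.8]. The universal cover of $M$ is therefore the model.

The groups of $J$-preserving isometries of the two models are $G_2$ and $G_2\times PSL_2(\mathbb R)$. Every element of $G_2\subset SO(7)$ fixes a point of $S^6$. So for $n=3$ the deck group is trivial, and for $n=4$ it acts freely on $H^2$. The latter action is properly discontinuous because $S^6$ is compact, and cocompact because $M$ is compact. Hence the deck group is the graph of a homomorphism $\pi_1(\Sigma)\to G_2$, for a closed oriented hyperbolic surface $\Sigma$. ∎

## 7. Proof of Theorem C

The notation in this section is independent of the preceding ones. Recall from [GH] that a structure has class $W_1\oplus W_2\oplus W_4$ with Lee form $\theta$ exactly when $d\omega-\theta\wedge\omega$ has type $(3,0)+(0,3)$. A structure of class $W_I\oplus W_4$ is locally conformal to one of class $W_I$ exactly when its Lee form is closed.

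### The example

Let $m=n-3\ge0$ and
$$M=(S^3\times S^3\times S^{2m+1})/S^1,$$
where the circle acts by the diagonal Hopf action. This is a compact, simply connected manifold of dimension $2n$. For $m=0$ it is $S^3\times S^3$.

On the two copies of $S^3=SU(2)$ choose left-invariant coframes $(a,\alpha)$ and $(b,\beta)$. Here $a,b$ are real multiples of the Hopf connection forms, $\alpha,\beta$ are complex horizontal forms, and
$$da=\tfrac i2\alpha\wedge\bar\alpha,\quad d\alpha=ia\wedge\alpha,\qquad db=\tfrac i2\beta\wedge\bar\beta,\quad d\beta=ib\wedge\beta .$$
Let $\eta$ be the Hopf connection form of $S^{2m+1}$, scaled so that $a,b,\eta$ agree on the generator of the action. Then $\sigma=d\eta$ is the pullback of an invariant Kähler form on $\mathbb{CP}^m$. We give $\mathbb{CP}^m$ the invariant complex structure for which this form is positive.

Define real forms by
$$u=a-b,\quad w=\tfrac12(a+b)-\eta,\quad A=da+db,\quad B=da-db,\quad C+iD=\alpha\wedge\bar\beta .$$
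They descend to $M$, as does $\sigma$. The forms $A,B,\sigma$ are closed, and
$$du=B,\qquad dw=\tfrac12A-\sigma,\qquad dC=-u\wedge D,\qquad dD=u\wedge C. \tag{13}$$

Define $J$ by taking as $(1,0)$-forms those of $\mathbb{CP}^m$ together with
$$\zeta_1=\alpha+\beta,\qquad\zeta_2=\bar\alpha-i\bar\beta,\qquad\zeta_3=5u+6iw .$$
The circle acts on $\alpha$ and $\beta$ with the same weight, so $J$ is well defined on $M$. Expanding gives
$$\tfrac i2\zeta_1\wedge\bar\zeta_1=A-D,\qquad \tfrac i2\zeta_2\wedge\bar\zeta_2=-A-C,\qquad \tfrac i2\zeta_3\wedge\bar\zeta_3=30\,u\wedge w,$$
$$\zeta_1\wedge\zeta_2=(1+i)(D-C-A-iB).$$
Hence
$$\omega=3(A-D)+(-A-C)+3u\wedge w+6\sigma$$
is a positive $(1,1)$-form. The pair $(\omega,J)$ is invariant under the transitive group $SU(2)\times SU(2)\times U(m+1)$.

By (13),
$$d\omega=3w\wedge B+u\wedge\big(-\tfrac32A-3C+D+3\sigma\big).$$
Therefore
$$d\omega-\tfrac12u\wedge\omega=3w\wedge B+\tfrac52u\wedge(D-C-A)=\operatorname{Re}\frac{\zeta_1\wedge\zeta_2\wedge\zeta_3}{2(1+i)} .$$
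So the structure has class $W_1\oplus W_2\oplus W_4$. Its Lee form is $\theta=\frac12u$, and $d\theta=\frac12B\ne0$.

### The other classes

The example excludes $I=\{1,2\}$. Every $I$ containing $3$ is excluded by the classical Calabi–Eckmann manifold $S^3\times S^{2n-3}$. With $a$ and $\eta$ the Hopf forms of its two factors, it has a Hermitian structure with fundamental form $a\wedge\eta+da+d\eta$. This structure has class $W_3\oplus W_4$, and its Lee form $\frac1{n-1}(\eta-(n-2)a)$ is not closed.

For $I=\emptyset$ or $\{2\}$ we have $d\omega=\theta\wedge\omega$. Then $d\theta\wedge\omega=0$, so $d\theta=0$. The case $I=\{1\}$ is the theorem of [Ig]. ∎
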